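\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\catd}{\mathscr{D}}
\newcommand{\catp}{\mathscr{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathsf{K}}
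\newcommand{\qd}{\mathsf{d}}
\newcommand{\qt}{\mathsf{t}}
\newcommand{\bb}{\mathsf{b}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Turaev--Viro invariants and TQFTs from quantum $\sll(m|n)$]{Modified Turaev--Viro Invariants and TQFTs\\ from quantum $\sll(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anghel and Geer obtained a relative spherical category from quantum $\sll(2|1)$ at a root of unity $q$ by discarding the morphisms which are negligible for a modified trace. We prove their theorem for every $\sll(m|n)$ and every $q=e^{2\pi i/\ell}$, $\ell\geq 3$, such that $q^2$ has order at least $m+n-1$. This gives modified Turaev--Viro invariants in every rank. For the unrolled version of the category, and for each grading by the cosets of a lattice of weights, we give necessary and sufficient conditions for non-degeneracy and for relative modularity. This answers the non-degeneracy question of Anghel, Geer and Patureau-Mirand. We then exhibit relative modular structures, and hence extended TQFTs, for $\gl(m|n)$ at all these roots of unity, and for $\sll(m|n)$, $m\neq n$, when $\ell$ is even or $mn$ is odd.
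\end{abstract}

\maketitle

\section{Introduction}
Turaev and Viro \cite{TV} built an invariant of $3$-manifolds by summing products of quantum $6j$-symbols over the colorings of a triangulation. Their colors are the simple $U_q(\sll_2)$-modules which survive, at a root of unity, when the morphisms invisible to the quantum trace are set to zero. For a Lie superalgebra this recipe meets three difficulties:
\begin{enumerate}
\item the typical modules have quantum dimension zero,
\item they come in continuous families,
\item their tensor products need not be semi-simple.
\end{enumerate}
Geer, Patureau-Mirand and Turaev \cite{GPT} showed that a state sum still exists for a \emph{relative $G$-spherical category}. Such a category is graded by a group $G$, is finite and semi-simple in generic degrees, and has a modified dimension. The resulting invariant depends on a closed $3$-manifold $M$, a link in $M$ and a class in $H^1(M,G)$.

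Anghel and Geer \cite{AG} produced such a category from $U_q(\sll(2|1))$. They take the category generated by the four dimensional typical modules and \emph{purify} it, that is, divide by the morphisms which are negligible for a modified trace. The surviving simple modules are deformations of classical ones. The proof rests on explicit decompositions of tensor products.

Anghel, Geer and Patureau-Mirand \cite{AGP} then studied the purification for the unrolled quantum group of $\sll(m|n)$, with $m\ne n$ and $q$ of odd order. They showed that it is relative pre-modular. They conjectured that it is non-degenerate, which would give surgery invariants \cite{CGP}, and that it is relative modular, which would give extended TQFTs \cite{DR}. These are Conjectures 4 and 5 of \cite{AGP}, and the first is proved there for $\sll(2|1)$. Geer, Patureau-Mirand and Rupert \cite{GPR} disproved the second. As far as we know, no $3$-manifold invariant has been obtained from these purified categories in higher rank, and no TQFT even for $\sll(2|1)$.

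Throughout the paper $m,n\geq1$, $\ell\geq 3$, $q=e^{2\pi i/\ell}$, and $r$ is the order of $q^2$. We assume
\begin{equation}\label{E:bound}
r\geq m+n-1 .
\end{equation}
For $\sll(2|1)$ this is no restriction, and for odd $\ell$ it is the bound of \cite{AGP}. We prove the following.
\begin{enumerate}[(A)]
\item The purified category of $U_q(\sll(m|n))$ is relative $\C/\Z$-spherical (Theorem \ref{T:spherical}). The case $(m,n)=(2,1)$ is the main theorem of \cite{AG}. Even $\ell$ and $m=n$ are allowed.
\item The unrolled purified category can be graded by the cosets of any rational lattice $Y$ of weights containing the roots. Its stabilization coefficients are explicit Gauss sums. It is non-degenerate if and only if the twist is trivial on the radical of $Y$, and relative modular if and only if this radical is as small as possible (Theorem \ref{T:criterion}).
\item For $\sll(m|n)$ with $m\neq n$ and $\ell$ odd, the $\C/\Z$-graded category is non-degenerate if and only if $m-n\not\equiv2 \pmod 4$. With the finer grading by cosets of the root lattice it is always non-degenerate (Corollary \ref{C:AGP}).
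\item For a suitable $Y$ the category is relative modular. This holds for $\gl(m|n)$ in all cases, and for $\sll(m|n)$, $m\neq n$, when $\ell$ is even or $mn$ is odd (Theorem \ref{T:modular}).
\end{enumerate}
We make no claim below the bound \eqref{E:bound}. For $\sll(m|n)$ with $\ell$ odd and $mn$ even we obtain both kinds of $3$-manifold invariants, but a TQFT only after passing to $\gl(m|n)$.

Modularity is an identity between morphisms of degree zero, where the category is not semi-simple. The sufficient condition of \cite{GPR} requires knowing the transparent objects in that degree. We instead let the index of the Kirby color move along a complex line. Handle slides show that the relevant rational function has no poles, so it equals its value at infinity. That value involves only the even part of the superalgebra.

Several ingredients come from earlier work. The purification, the computation of dimensions from Hopf links, and the character used for the map $\bb$ are adapted from \cite{AG}. Generic semi-simplicity for odd $\ell$ and $m\neq n$ is due to \cite{AGP}, and our Lemma \ref{L:even} uses a similar induction. Lemma \ref{L:top} is related to the proof of unimodularity in \cite[Proposition 3.20]{PY}. The unfolding of sums over an alcove is standard \cite{BK}.

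Relative modular categories have also been made from \emph{all} weight modules of unrolled quantum supergroups: see \cite{Ha,AGP} for $\sll(m|n)$, \cite{PY} for $\mathfrak{osp}(2|2n)$ and \cite{GY} for $\gl(1|1)$. For $m=n=1$ our TQFTs are variants of those of \cite{GY}. In higher rank the constructions differ, since those works use the trace on projective modules, which is not the trace used here.

\section{Categorical Preliminaries}
We use the terminology of \cite[Section 2]{AG}. All categories are $\C$-linear and pivotal, and $V$ is \emph{simple} if $\End(V)=\C\Id_V$. We write $\coev_V:\unit\to V\otimes V^*$ and $\ev_V:V\otimes V^*\to\unit$ for two of the duality morphisms, and $\ptr_W$ for the right partial trace over $W$.

\subsection{Traces on ideals}
A \emph{right ideal} is a full subcategory closed under retracts and under tensoring on the right. Let $\I_V$ be the one generated by $V$. A \emph{right trace} on a right ideal is a family of linear forms $\qt_M$ on $\End(M)$ with $\qt(fg)=\qt(gf)$ and $\qt_{M\otimes W}=\qt_M\circ\ptr_W$. Its modified dimension is $\qd(M)=\qt_M(\Id_M)$.

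\begin{theorem}[{\cite[Theorem 3.1.3]{GKP2}, \cite[Theorem 10]{GPV}}]\label{T:ambi}
Let $V$ be a simple object in a pivotal category of finite dimensional modules. Suppose that for each $f\in\End(V\otimes V^*)$ there is a scalar $c$ with $f\coev_V=c\coev_V$ and $\ev_V f=c\ev_V$. Then $\I_V$ has a right trace with $\qd(V)\neq0$, unique up to a scalar.
\end{theorem}
Applied to the projections onto indecomposable summands, the hypothesis says that $\coev_V$ and $\ev_V$ are carried by the same summand. This is the criterion of \cite{GKP2}.

A class $\mathsf A$ of simple objects and a function $\qd$ on it form a \emph{t-ambi pair} if the following holds. When a colored trivalent graph in $S^2$ is cut open along an edge colored by $V\in\mathsf A$, the resulting scalar times $\qd(V)$ does not depend on the edge.

\begin{theorem}[{\cite[Corollary 7]{GPV}}]\label{T:tambi}
Given a right trace on $\I$, the simple objects $V$ with $V,V^*\in\I$ and $\qd(V)=\qd(V^*)$ form a t-ambi pair with $\qd$.
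\end{theorem}

\subsection{Relative $G$-spherical categories}
Let $\cat=\bigoplus_{g\in G}\cat_g$ be graded by an abelian group. Let $\X=-\X$ be a subset of $G$ which is \emph{small}, meaning that finitely many translates of $\X$ never cover $G$. Degrees outside $\X$ are called \emph{generic}.

\begin{definition}[\cite{GPT,GP}]\label{D:sph}
The category $\cat$ is \emph{relative $G$-spherical} if:
\begin{enumerate}
\item each generic $\cat_g$ is semi-simple, with a finite set $irr(\cat_g)$ of classes of simple objects;
\item the class $\mathsf A$ of simple objects of generic degree belongs to a t-ambi pair $(\mathsf A,\qd)$ with $\qd$ nowhere zero;
\item there is a function $\bb$ on $\mathsf A$, invariant under isomorphism and duality, such that for $g_1,g_2,g_1+g_2$ generic and $V\in\cat_{g_1+g_2}$ simple,
$$\bb(V)=\sum_{V_i\in irr(\cat_{g_i})}\bb(V_1)\bb(V_2)\dim\Hom(V,V_1\otimes V_2).$$
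\end{enumerate}
\end{definition}
If $\X$ contains all $g$ with $2g=0$, then $\cat$ has \emph{basic data} \cite{GP}. It then gives the modified Turaev--Viro invariant of \cite{GPT}.

\subsection{Relative modular categories}\label{SS:relmod}
Suppose now that $\cat$ is ribbon, with braiding $c$ and twist $\theta$. It is \emph{pre-modular relative to $(\mathsf Z,\X)$} \cite{CGP,DR} if it has the following data.
\begin{enumerate}
\item A non-zero trace on the ideal of projective objects.
\item A monoidal functor $\sigma$ from an abelian group $\mathsf Z$ to $\cat_0$. Its values have trivial twist and quantum dimension $\pm1$, and they act freely on the classes of simple objects.
\item A bicharacter $\psi$ such that $c_{\sigma(k),M}c_{M,\sigma(k)}=\psi(g,k)\Id$ for $M\in\cat_g$.
\item For each generic $g$, a finite set $\Theta(g)$ of simple objects whose evaluations are epimorphisms, such that $\cat_g$ is semi-simple and $\Theta(g)\otimes\sigma(\mathsf Z)$ represents its simple objects.
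\end{enumerate}
Put
$$\Phi_{W,M}=\ptr_W(c_{W,M}c_{M,W})\in\End(M),\qquad \Phi_{h,M}=\sum_{W\in\Theta(h)}\qd(W)\Phi_{W,M}.$$
For $M\in\cat_0$ the second sum does not depend on the choice of $\Theta(h)$. For $V$ simple of generic degree $g$, the \emph{stabilization coefficients} are defined by
\begin{equation}\label{E:Delta}
\Delta_-\Id_V=\sum_{W\in\Theta(g)}\frac{\qd(W)}{\theta_W\theta_V}\Phi_{W,V},\qquad
\Delta_+\Id_V=\sum_{W\in\Theta(g)}\qd(W)\theta_W\theta_V\Phi_{W^*,V}.
\end{equation}

\begin{lemma}[{\cite[Lemmas 5.9 and 5.10]{CGP}, \cite[Chapter 1]{DR}}]\label{L:slide}
The scalars $\Delta_\pm$ depend on neither $g$ nor $V$. If $M\in\cat_0$, $V\in\cat_g$, and $g,h,h+g$ are generic, then sliding $V$ over the meridian gives
$$\Phi_{h+g,M}\otimes\Id_V=c_{V,M}c_{M,V}\circ(\Phi_{h,M}\otimes\Id_V).$$
\end{lemma}

The category is \emph{non-degenerate} if $\Delta_+\Delta_-\ne0$. It is \emph{relative modular} if there is $\zeta\neq0$ such that, for all generic $g,h$ and all $V,V'\in\Theta(g)$,
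\begin{equation}\label{E:mod}
\qd(V)\,\Phi_{h,V\otimes V'^*}=\begin{cases}\zeta\,\coev_V\ev_V&\text{if }V=V',\\0&\text{otherwise.}\end{cases}
\end{equation}
Non-degenerate categories give the $3$-manifold invariants of \cite{CGP}. Relative modular ones give the extended TQFTs of \cite{DR}.

\section{Quantum $\sll(m|n)$ at roots of unity}

\subsection{Notation}
For $z\in\C$ put $q^z=e^{2\pi iz/\ell}$ and $\{z\}=q^z-q^{-z}$. Let $\C^{m|n}$ have the orthogonal basis $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$, with $(\varepsilon_i,\varepsilon_i)=1$ and $(\delta_j,\delta_j)=-1$. The positive even and odd roots are
$$\Sigma_0=\{\varepsilon_i-\varepsilon_j\}_{i<j}\cup\{\delta_i-\delta_j\}_{i<j},\qquad \Sigma_1=\{\varepsilon_i-\delta_j\}.$$
Let $\Sigma$ be their union, $\rho_0,\rho_1$ their half sums, and $\rho=\rho_0-\rho_1$. The simple roots are $\alpha_1,\dots,\alpha_{m+n-1}$, and only $\alpha_m=\varepsilon_m-\delta_1$ is odd. We have $(2\rho,\alpha_i)=(\alpha_i,\alpha_i)$. Let $Q$ and $Q_0$ be the lattices spanned by $\Sigma$ and $\Sigma_0$, and let $X_0$ be the dual of $Q_0$ in its span. Let $\W=S_m\times S_n$, with longest element $w_0$. For $\alpha\in\Sigma_0$ put $\alpha^\vee=2\alpha/(\alpha,\alpha)$.

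The space of weights $\hh^*$ is either $\C^{m|n}$ (\emph{the $\gl$ case}) or, if $m\neq n$, the span of $Q$ (\emph{the $\sll$ case}). Let $\zz\subset\hh^*$ be the orthogonal complement of $Q_0$, and let $X=X_0\oplus\zz$. Note that $\rho_1\in\zz$. Fix $\omega\in\zz$ with $(\omega,\alpha_m)=1$. A weight $\lambda\in X$ is \emph{generic} if $(\lambda,\alpha_m)\notin\frac12\Z$.

The \emph{alcove} is
$$C=\{\lambda\in X\mid 0<(\lambda+\rho_0,\alpha^\vee)<r\text{ for all }\alpha\in\Sigma_0\},$$
and $\bar C$ is defined in the same way with $\leq r$ in place of $<r$. By \eqref{E:bound}, $\zz\subset C$. Set
$$D_i(x)=\prod_{\alpha\in\Sigma_i}\{(\alpha,x)\},\qquad S(x,y)=\sum_{w\in\W}\sgn(w)q^{2(wx,y)}.$$
Weyl's denominator formula says $D_0(x)=S(\rho_0,x)$. So $D_0$ is invariant under translation by $rQ_0\oplus\zz$. If $\lambda\in C$ then $D_0(\lambda+\rho)\neq0$. If $\lambda$ is generic then $D_1(\lambda+\rho)\ne0$, because $(\lambda+\rho,\beta)\in(\lambda,\alpha_m)+\Z$ for $\beta\in\Sigma_1$.

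\subsection{The superalgebra $U_q(\sll(m|n))$}
Let $\bA=\C[[\hbar]]$, and for $z\in\bA$ let $v^z=\exp(z(2\pi i/\ell+\hbar))$. Consider the quantum supergroup of $\gl(m|n)$ over $\C((\hbar))$ with parameter $v$ \cite{Ya}. Let $U_\bA$ be its $\bA$-subalgebra generated by the $E_i,F_i,K_i^{\pm1}$. As in \cite{AG,AGP}, we have $K_iE_jK_i^{-1}=v^{(\alpha_i,\alpha_j)}E_j$ and
$$\Delta(E_i)=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i+1\otimes F_i.$$
Set $U=U_q(\sll(m|n))=U_\bA/\hbar U_\bA$. It has the pivot $K_{2\rho}$. Let $U_0$ be the subalgebra generated by all $K_i^{\pm1}$ and the \emph{even} $E_i,F_i$, those with $i\neq m$. It has the pivot $K_{2\rho_0}$. We grade $U$ by $\deg E_m=1=-\deg F_m$, with $U_0$ in degree zero.

We use three known facts. The first two come from commutation formulas with coefficients in $\Z[v^{\pm1},(v-v^{-1})^{-1}]$, so they hold over $\bA$ and modulo $\hbar$.

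\smallskip\noindent\textbf{(F1)} (\cite{Ya}, \cite[Section 2.4]{Kw}, \cite{Z1}.) The elements $E_m$ and $F_mK_m^{-1}$ generate subalgebras $\Lambda^+$ and $\Lambda^-$ under products and the adjoint action of $U_0$. Each $\Lambda^\pm$ is a quantum exterior algebra on root vectors of weights $\pm\Sigma_1$. It is a local Frobenius algebra of dimension $2^{mn}$, whose socle is spanned by the product $\Gamma^\pm$ of these root vectors. Multiplication $\Lambda^-\otimes U_0\otimes\Lambda^+\to U$ is bijective and compatible with the triangular decompositions. The elements $\Gamma^\pm$ commute with the even $E_i,F_i$, and $\Gamma^+E_m=F_m\Gamma^-=0$.

\smallskip\noindent\textbf{(F2)} (\cite{Z1}; see also \cite{CZ}.) If a vector $u$ of weight $\lambda$ is killed by all $E_i$, then $\Gamma^+\Gamma^-u$ equals $D_1(\lambda+\rho)u$ up to a non-zero factor.

\smallskip\noindent\textbf{(F3)} (\cite{KT,Ya,Z2}.) Over $\C((\hbar))$, finite dimensional weight modules form a ribbon category with pivot $K_{2\rho}$. The $R$-matrix is $\check{\mathcal R}\,v^{(\cdot,\cdot)}$, where $\check{\mathcal R}$ is an ordered product over $\alpha\in\Sigma$ of $v$-exponentials of $E_\alpha\otimes F_\alpha$. Up to units of $\bA$, the terms of the factor indexed by $\alpha$ are $1$ and $E_\alpha\otimes F_\alpha$ for odd $\alpha$, and $[k]!\,E_\alpha^{(k)}\otimes F_\alpha^{(k)}$, $k\geq0$, for even $\alpha$.

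\smallskip
By (F1), a non-zero homogeneous polynomial in the $E_i$ of degree $mn$ has weight $2\rho_1$ plus a sum of positive even roots. The same holds for the $F_i$, with opposite signs. Hence, for some monomials $K,K'$ in the $K_i^{\pm1}$,
\begin{equation}\label{E:coprod}
\Delta(\Gamma^+)\in K\otimes\Gamma^++U_{\deg>0}\otimes U,\qquad
\Delta(\Gamma^-)\in\Gamma^-\otimes K'+U\otimes U_{\deg<0}.
\end{equation}

\subsection{Representations of the even part}
A \emph{weight module} over $U$ or $U_0$ is a finite dimensional $X$-graded supermodule on which $E_i,F_i$ have weights $\pm\alpha_i$, and $K_i$ acts in weight $\lambda$ by $q^{(\alpha_i,\lambda)}$. Unless stated otherwise, morphisms are even and preserve weights. We write $\Pi$ for the change of parity, and $q^{2(x,\cdot)}$ for the operator acting in weight $\lambda$ by $q^{2(x,\lambda)}$.

Let $L(\lambda)$ be the Weyl module, taken even, for Lusztig's divided power form of $U_0$. For that form the following is known \cite{An1,An2,AP,Sa}. If $\lambda\in\bar C$, then $L(\lambda)$ is simple and tilting. A module whose dominant weights all lie in $\bar C$ is a direct sum of such modules. Tensor products of tilting modules are tilting, and a tilting module with highest weight $\lambda\in\bar C$ has $L(\lambda)$ as a summand.

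Let $\T$ be the class of weight $U_0$-modules which are retracts of direct sums of tensor products of the $\Pi^pL(\lambda)$, $\lambda\in\bar C$. Call a weight $U_0$-module $T$ \emph{negligible} if $\str_T(K_{2\rho_0}f)=0$ for all $f\in\End_{U_0}(T)$. Negligible modules are closed under sums and retracts. By taking partial traces, they are also closed under tensoring on the right.

\begin{lemma}\label{L:even}
\begin{enumerate}
\item For $\lambda\in\bar C$ the $U_0$-module $L(\lambda)$ is simple, even when its grading is forgotten.
\item The $\bA$-form of $\Lambda^-$ is stable under the even divided powers, and $\Lambda^-\in\T$.
\item Each $T\in\T$ is the direct sum of a negligible module and of modules $\Pi^pL(\lambda)$ with $\lambda\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the weights $\mu$ of a module satisfy $|(\mu,\alpha^\vee)|\le r-1$ for all $\alpha\in\Sigma_0$. Then divided powers of order at least $r$ vanish on it, for weight reasons. Those of lower order are unit multiples of ordinary powers.

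This applies to $L(\lambda)$, which is therefore a simple weight $U_0$-module. The joint kernel of the even $E_i$ is graded, so it is the highest weight line. Every non-zero submodule meets this kernel, and (1) follows.

Let $\mu$ be a weight of $\Lambda^-$. If $m\geq2$ and $\alpha=\varepsilon_i-\varepsilon_j$, then $|(\mu,\alpha^\vee)|\le n\leq r-1$ and $(\mu+\rho_0,\alpha^\vee)\le n+m-1\le r$. The roots $\delta_i-\delta_j$ are symmetric. So the divided powers act, and all dominant weights of $\Lambda^-$ lie in $\bar C$. This proves (2).

For (3), note that the fundamental weights $\varpi\in X_0$ are minuscule and lie in $\bar C$. Each $L(\lambda)$, $\lambda\in\bar C$, is a summand of the tensor product of a one dimensional module $L(z)$, $z\in\zz$, with some modules $L(\varpi)$. By the Krull--Schmidt theorem it is enough to treat such products, which we do by induction on the number of factors. If $\lambda\in C$, the dominant weights of $L(\lambda)\otimes L(\varpi)$ lie in $\bar C$, so this module is a sum of modules $L(\mu)$ with $\mu\in\bar C$. If $\mu\in\bar C\setminus C$, then $L(\mu)$ is simple and has quantum dimension $D_0(\mu+\rho)/D_0(\rho)=0$, so it is negligible.
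\end{proof}

\subsection{Representations of $U_q(\sll(m|n))$}
For a weight $U_0$-module $T$, let $\K(T)=U\otimes_{U_0\Lambda^+}T$ be the Kac module, where $\Lambda^+_{>0}$ acts on $T$ by zero. As a $U_0$-module it is $\Lambda^-\otimes T$. The functor $\K$ is left adjoint to $M\mapsto M^+=\{u\in M\mid\Lambda^+_{>0}u=0\}$.

\begin{proposition}\label{P:Kac}
Let $T,T'$ be weight $U_0$-modules and $M$ a weight $U$-module, all with generic weights.
\begin{enumerate}
\item The element $\Gamma^+\Gamma^-$ acts bijectively on $T\subset\K(T)$, and every non-zero submodule of $\K(T)$ meets $T$.
\item $\K$ gives a bijection $\Hom_{U_0}(T,T')\to\Hom_U(\K(T),\K(T'))$, whether or not morphisms are required to preserve weights.
\item $M\cong\K(M^+)$. In particular $M^+$ is a $U_0$-summand of $M$.
\end{enumerate}
\end{proposition}
\begin{proof}
The operator $\Gamma^+\Gamma^-$ preserves $T$ and commutes with $U_0$. If its kernel in $T$ were non-zero, it would contain a weight vector killed by all $E_i$, against (F2). The module $\K(T)$ is free over $\Lambda^-$, so a non-zero submodule meets the socle $\Gamma^-T$. Applying $\Gamma^+$ gives (1).

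A vector of $\K(T')^+$ of negative degree would generate a submodule lying in negative degrees, which (1) forbids. So $\K(T')^+=T'$, and (2) follows by adjunction.

By (1), the natural map $\K(M^+)\to M$ is injective. On the other hand $M^+$ is the socle of $M$ over the local Frobenius algebra $\Lambda^+$, so $\dim M\le2^{mn}\dim M^+$. Hence the map is bijective.
\end{proof}

Put $V(\lambda)=\K(L(\lambda))$. An \emph{alcove module} is a module $\Pi^pV(\lambda)$ with $\lambda\in C$ generic. It is simple, with or without its grading. Considering the lowest weight gives
\begin{equation}\label{E:dual}
V(\lambda)^*\cong\Pi^{mn}V(2\rho_1-w_0\lambda).
\end{equation}
From $\K(T)=\Lambda^-\otimes T$ and Weyl's character formula we get
\begin{align}
\str_{\K(T)}\big(\K(f)q^{2(x,\cdot)}\big)&=q^{-2(\rho_1,x)}D_1(x)\str_T\big(fq^{2(x,\cdot)}\big),\label{E:strK}\\
\str_{V(\lambda)}\big(q^{2(x,\cdot)}\big)&=D_1(x)S(\lambda+\rho,x)/D_0(x)\quad\text{if }D_0(x)\neq0.\label{E:strV}
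\end{align}

\subsection{The categories $\cat^H$ and $\cat$}
A \emph{deformation} is a $U_\bA$-supermodule with the following properties. It is free of finite rank over $\bA$ and graded by $X_0\oplus(\zz\otimes\bA)$, each $K_i$ acts by $v^{(\alpha_i,\cdot)}$, and it is stable under the even divided powers. Deformations are closed under sums, tensor products and duals.

\begin{definition}
Let $\cat^H$ be the category of weight $U$-modules which are retracts of reductions modulo $\hbar$ of deformations, and whose restriction to $U_0$ lies in $\T$.
\end{definition}

By Lemma \ref{L:even}(2), $\cat^H$ contains $\K(T)$ for all $T\in\T$. It contains the vector representation. If $\nu\in\zz$ and $q^{2(\nu,\alpha_m)}=1$, it also contains the one dimensional module $\C_\nu$ of weight $\nu$, which has a deformation of weight $\nu\,(1+\ell\hbar/2\pi i)^{-1}$.

\begin{lemma}\label{L:ribbon}
The category $\cat^H$ is ribbon. The twist of $\Pi^pV(\lambda)$ and of $\Pi^p\C_\lambda$ is $q^{(\lambda,\lambda+2\rho)}$. If $u\in M$ has weight $\mu$ and is killed by all $E_i$, then for $f\in\End(W)$,
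\begin{equation}\label{E:open}
\ptr_W\big((\Id_M\otimes f)\,c_{W,M}c_{M,W}\big)u=\str_W\big(fq^{2(\mu+\rho,\cdot)}\big)u .
\end{equation}
\end{lemma}
\begin{proof}
By (F3) the $R$-matrix preserves tensor products of deformations. Its terms with $k\geq r$ vanish modulo $\hbar$, since $\hbar$ divides $[k]!$. So on reductions it acts as a fixed element of $U\otimes U$ times $q^{(\cdot,\cdot)}$. This operator is natural for all morphisms of weight modules, and it satisfies the ribbon identities by reduction. These properties pass to retracts.

Each term of $\check{\mathcal R}$ other than $1\otimes1$ raises the weight in the first factor and lowers it in the second. Such terms do not contribute to the partial traces which give the twist and \eqref{E:open} on a vector killed by all $E_i$. The remaining term gives the stated values.
\end{proof}

Let $\catd$ be the category of finite dimensional $U$-supermodules on which the $K_i$ are diagonalizable, with all even $U$-linear maps as morphisms. A morphism $f$ in $\catd$ between weight modules is a sum of $U$-linear maps $f_\nu$, where $f_\nu$ shifts weights by $\nu$.

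An indecomposable weight module $M$ stays indecomposable in $\catd$ (compare \cite{GG}). Indeed, the homogeneous non-invertible elements of $\End_\catd(M)$ are nilpotent and span an ideal of codimension one. A finite dimensional algebra spanned by nilpotent elements is nilpotent, so $\End_\catd(M)$ is local.

\begin{definition}\label{D:cat}
Let $\cat$ be the full subcategory of $\catd$ generated by the modules $V(a\omega)$, $a\notin\frac12\Z$, under tensor products, duals, direct sums and retracts. It is graded by $\C/\Z$, with $K_m^\ell$ acting on $\cat_g$ by $e^{2\pi ig}$.
\end{definition}

By the previous paragraph every object of $\cat$ underlies an object of $\cat^H$, and we always choose such a grading. For $\sll(2|1)$, $\cat$ is the category of \cite{AG} with direct sums added. Nothing below changes if more objects of $\cat^H$, for instance all alcove modules, are added to the generators.

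\section{The right trace and its modified dimension}

\subsection{Existence of the trace}
The \emph{level} of a weight $\mu$ is $(\mu,\omega)$. The highest level of $V(\lambda)$ is $L(\lambda)$ and its lowest level is $\Gamma^-L(\lambda)$. So for generic $\lambda,\lambda'\in C$, the highest level of $V(\lambda)\otimes V(\lambda')^*$ is the $U_0$-module
\begin{equation}\label{E:top}
L(\lambda)\otimes(\Gamma^-L(\lambda'))^*\cong L(\lambda)\otimes L(\lambda')^*\otimes\Pi^{mn}L(2\rho_1).
\end{equation}
Suppose $\lambda=\lambda'$. Since $L(\lambda)$ is simple and has non-zero quantum dimension, \eqref{E:top} has a one dimensional summand $\C e$ of weight $2\rho_1$, and there is no non-zero morphism between $\C e$ and its complement. So a weight preserving endomorphism $f$ of $V(\lambda)\otimes V(\lambda)^*$ acts on $e$ by a scalar, which we call $c(f)$. Moreover $\phi f=c(f)\phi$, where $\phi$ is the coordinate form of $e$, extended by zero to the other levels.

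\begin{lemma}\label{L:top}
Let $V=V(\lambda)$ be an alcove module. For $f$ as above, $f\coev_V=c(f)\coev_V$ and $\ev_Vf=c(f)\ev_V$.
\end{lemma}
\begin{proof}
The vector $\Gamma^-e$ has weight zero, and by (F1) it is killed by all $F_i$. It thus corresponds to a weight preserving linear endomorphism of $V$ commuting with all $F_i$. The highest weight line generates $V$ under the $F_i$, so $\Gamma^-e$ is a multiple of $\coev_V(1)$. It is non-zero by \eqref{E:coprod}, because $\Gamma^-$ is injective on $L(\lambda)$. Now $f\Gamma^-e=\Gamma^-fe=c(f)\Gamma^-e$.

Similarly, the form $\phi\Gamma^+$ has weight zero and satisfies $\phi\Gamma^+E_i=0$ for all $i$. The lowest weight line generates $V$ under the $E_i$, so $\phi\Gamma^+$ is a multiple of $\ev_V$. By \eqref{E:dual} and Proposition \ref{P:Kac}(1), $\Gamma^+$ maps the lowest level of $V^*$ onto the highest. By \eqref{E:coprod}, it therefore maps $L(\lambda)\otimes L(\lambda)^*$ onto the highest level of $V\otimes V^*$. So $\phi\Gamma^+\ne0$. Finally, $\phi\Gamma^+f=\phi f\Gamma^+=c(f)\phi\Gamma^+$.
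\end{proof}

Fix $V_0=V(\omega/3)$, and let $f\in\End_\catd(V_0\otimes V_0^*)$. Since $V_0$ is simple, $f$ acts on $\coev_{V_0}$ and on $\ev_{V_0}$ by scalars. Both scalars depend only on $f_0$, so both equal $c(f_0)$. Theorem \ref{T:ambi} now gives a right trace $\qt$ on the ideal generated by $V_0$ in $\catd$. We normalize it by $\qd(V_0)=D_0(\rho)/D_1(\omega/3+\rho)$.

\subsection{The modified trace}
We write $\I$ for the ideal generated by $V_0$ in $\cat$, and also for the one in $\cat^H$. The trace $\qt$ restricts to both.

\begin{lemma}\label{L:twosided}
Let $M\in\I$. Then $\qt_M(f)=\qt_M(f_0)$ for all $f\in\End_\catd(M)$. Moreover $W\otimes M\in\I$ for every $W$, and $\qt_{W\otimes M}$ is $\qt_M$ composed with the left partial trace over $W$.
\end{lemma}
\begin{proof}
An object $M$ is in $\I$ exactly when $\ev_{V_0}\otimes\Id_M$ has a section. The weight preserving part of a section is again a section. So $M$ is a retract of $V_0\otimes M'$, with $M'=V_0^*\otimes M$, by weight preserving maps $\iota,\pi$. The first claim follows from
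$$\qt_M(f)\Id_{V_0}=\qd(V_0)\ptr_{M'}(\iota f\pi).$$
It reduces the second claim to weight preserving maps, where it holds because $\cat^H$ is ribbon \cite{GKP1}.
\end{proof}

Let $V=\Pi^pV(\mu)$ be an alcove module in $\I$, let $M\in\I$, and let $f\in\End(M)$ preserve weights. Taking the two partial traces of a double braiding and using \eqref{E:open}, we obtain
\begin{equation}\label{E:Hopf}
\qt_M(\Phi_{V,M}f)=\qd(V)\str_M\big(fq^{2(\mu+\rho,\cdot)}\big).
\end{equation}

\subsection{Computations of modified dimensions}
\begin{proposition}\label{P:dim}
\begin{enumerate}
\item Every object with generic weights lies in $\I$.
\item Each alcove module $V=\Pi^pV(\lambda)$ generates $\I\subset\cat^H$, and
\begin{equation}\label{E:qd}
\qd(V)=\qd(V^*)=(-1)^p\,\frac{D_0(\lambda+\rho)}{D_1(\lambda+\rho)}\neq0.
\end{equation}
\item If $T\in\T$ is negligible and has generic weights, then $\qt_{\K(T)}=0$.
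\item If $T\in\T$ is negligible, $f\in\End_{U_0}(T)$ and $\mu\in C$ is generic, then $\str_T(fq^{2(\mu+\rho,\cdot)})=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $M$ have generic weights. By \eqref{E:open} and \eqref{E:strK}, $\Phi_{V_0,M}$ acts on a vector of weight $\mu$ killed by all $E_i$ as a non-zero multiple of $D_1(\mu+\rho)\ne0$. A non-zero kernel would contain such a vector, so $\Phi_{V_0,M}$ is invertible. It factors through $M\otimes V_0\otimes V_0^*$, and hence $M\in\I$.

(2) Put $x=\lambda+\rho$ and $y=\omega/3+\rho$. Equations \eqref{E:Hopf} and \eqref{E:strV} give
$$\qd(V)\frac{D_1(x)}{D_0(x)}S(y,x)=(-1)^p\qd(V_0)\frac{D_1(y)}{D_0(y)}S(x,y).$$
Here $S(x,y)=S(y,x)=q^{2(\omega/3-\rho_1,x)}D_0(x)\neq0$. This gives the formula for $\qd(V)$. It also shows that $\Phi_{V,V_0}\ne0$, so $V_0$ is a retract of $V_0\otimes V\otimes V^*$. Under \eqref{E:dual}, $x$ is replaced by $-w_0x$. This fixes $D_0$ and multiplies $D_1$ by $(-1)^{mn}$, so $\qd(V^*)=\qd(V)$.

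(3) Let $M=\K(T)$. By Lemma \ref{L:twosided} and Proposition \ref{P:Kac}(2), it is enough to consider the endomorphisms $\K(f)$ with $f$ weight preserving. By \eqref{E:Hopf} and \eqref{E:strK}, $\qt_M(\Phi_{V_0,M}\K(f))$ is a multiple of
$$\str_T\big(K_{2\rho_0}\,f\,q^{2(\omega/3-\rho_1,\cdot)}\big).$$
This vanishes because $q^{2(\omega/3-\rho_1,\cdot)}$ commutes with $U_0$. As $\Phi_{V_0,M}$ is invertible, $\qt_M=0$.

(4) Tensoring $T$ with a suitable $L(b\omega)$ makes its weights generic, and multiplies the supertrace by a non-zero number. Now apply (3), \eqref{E:Hopf} and \eqref{E:strK} with $V=V(\mu)$.
\end{proof}

\section{The relative $\C/\Z$-spherical category}

\subsection{Purification}
This subsection applies to both $\cat$ and $\cat^H$. Call $f:M\to M'$ \emph{negligible} if
$$\qt_{P\otimes M}\big(g\circ(\Id_P\otimes f)\big)=0\quad\text{for all }P\in\I\text{ and }g:P\otimes M'\to P\otimes M.$$
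Cyclicity and the partial trace property show that negligible morphisms form an ideal for composition, and for tensor products on either side. The identity of $\unit$ is not negligible. Let $\cat^N$ and $\catp$ be the quotients of $\cat$ and $\cat^H$ by this ideal. The first is pivotal and the second is ribbon. The next lemma shows that on $\I$ our definition agrees with that of \cite{AG}.

\begin{lemma}\label{L:negl}
If $M\in\I$, then $f:M\to M'$ is negligible if and only if $\qt_M(gf)=0$ for all $g:M'\to M$. Tensoring with an alcove module is a faithful functor on $\catp$.
\end{lemma}
\begin{proof}
The condition is sufficient by Lemma \ref{L:twosided}. Conversely, $gf$ can be written as $\coev_M\otimes\Id_M$, followed by $\Id_{M\otimes M^*}\otimes f$, followed by a map to $M$. By cyclicity, $\qt_M(gf)$ is one of the numbers in the definition, with $P=M\otimes M^*$.

Suppose $\Id_V\otimes f$ is negligible for an alcove module $V$. Every $P\in\I$ is a retract of some $W\otimes V$, so $\Id_P\otimes f$ is negligible. By the first part, so is $f$.
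\end{proof}

Endomorphism algebras are finite dimensional, so idempotents lift from the quotients. Hence the objects which become isomorphic to objects of $\I$ form an ideal of the quotient, again denoted $\I$. By Lemma \ref{L:negl}, $\qt$ descends to it, and the pairing $(f,g)\mapsto\qt(fg)$ becomes non-degenerate.

\subsection{Generic semi-simplicity}
\begin{proposition}\label{P:ss}
In $\cat^N$ and in $\catp$, every object with generic weights is a direct sum of alcove modules. Alcove modules remain simple, and no new isomorphisms appear between them. For $g\notin\frac12\Z/\Z$ the set $irr(\cat^N_g)$ is finite and non-empty.
\end{proposition}
\begin{proof}
By Proposition \ref{P:Kac}(3), such an object is $\K(T)$ with $T\in\T$. By Lemma \ref{L:even}(3) it is then
\begin{equation}\label{E:decomp}
\K(T')\oplus(\text{a direct sum of alcove modules}),\qquad T'\text{ negligible}.
\end{equation}
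Proposition \ref{P:dim} and Lemma \ref{L:negl} show that $\K(T')$ becomes zero and that the alcove modules do not. There are no non-zero maps between non-isomorphic alcove modules.

In $\catd$, the class of $\Pi^pV(\lambda)$ is determined by $p$ and the numbers $q^{(\lambda,\alpha_i)}$. In a fixed degree each of these takes at most $\ell$ values. Finally, $\cat_g$ contains $V(a\omega)$ for $a\in g$.
\end{proof}

\subsection{The $\bb$ map}
For $M\in\catd$ let $\chi(M)=\tr_M(K_{2\rho_0})$, where $\tr$ is the ordinary trace. This function is additive and multiplicative. The parity operator of a $U_0$-module commutes with $U_0$. So $\chi$ vanishes on negligible $U_0$-modules $T'$, and hence on $\K(T')$. For an alcove module,
\begin{equation}\label{E:chi}
\chi(\Pi^pV(\lambda))=\frac{D_0(\lambda+\rho)}{D_0(\rho)}\prod_{\beta\in\Sigma_1}\big(1+q^{-(2\rho_0,\beta)}\big).
\end{equation}
This is non-zero, because the integers $(2\rho_0,\beta)$ have absolute value at most $m+n-2<r$. The weights of an alcove module $V$ are stable under $w_0$, and $w_0\rho_0=-\rho_0$. Hence $\chi(V)$ is real and equals $\chi(V^*)$. It follows that for generic $g$,
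$$\mathcal D_g=\sum_{V\in irr(\cat_g^N)}\chi(V)^2>0 .$$

\begin{lemma}\label{L:b}
The number $\mathcal D=\mathcal D_g$ does not depend on $g$, and $\bb=\chi/\mathcal D$ satisfies Definition \ref{D:sph}(3).
\end{lemma}
\begin{proof}
Let $g_1,g_2,g_1+g_2$ be generic, and let $V$ be simple of degree $g_1+g_2$. Applying \eqref{E:decomp} to $V_1^*\otimes V$ gives
$$\sum_{V_1,V_2}\chi(V_1)\chi(V_2)\dim\Hom_{\cat^N}(V,V_1\otimes V_2)=\sum_{V_1}\chi(V_1)\chi(V_1^*\otimes V)=\mathcal D_{g_1}\chi(V).$$
Summing in the other order gives $\mathcal D_{g_2}\chi(V)$, so $\mathcal D_{g_1}=\mathcal D_{g_2}$. Any two generic degrees can be compared in this way with a common third one. Dividing the displayed identity by $\mathcal D^2$ finishes the proof.
\end{proof}

\subsection{Main theorem}
\begin{theorem}\label{T:spherical}
Let $m,n\ge1$ and $\ell\geq3$ satisfy \eqref{E:bound}. With $\X=\frac12\Z/\Z$, the dimension \eqref{E:qd} and the map $\bb$ of Lemma \ref{L:b}, the category $\cat^N$ is a relative $\C/\Z$-spherical category with basic data. It therefore defines a modified Turaev--Viro invariant.
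\end{theorem}
\begin{proof}
The first condition of Definition \ref{D:sph} is Proposition \ref{P:ss}. The second follows from Proposition \ref{P:dim} and Theorem \ref{T:tambi}. The third is Lemma \ref{L:b}. Basic data exist because $\X$ is the $2$-torsion subgroup of $\C/\Z$.
\end{proof}

For $\sll(2|1)$, formulas \eqref{E:qd} and \eqref{E:chi} are those of \cite{AG}, up to the normalization of the trace and the sign recording parity.

\section{The relative modular category}

\subsection{Gradings and pre-modularity}
Let $Y$ be a lattice with $Q\subset Y\subset X$, spanned by a basis of $\hh^*$, and such that $(Y,Y)\subset\Q$. Define the \emph{radical} of $Y$ and a function on $Y$ by
$$R=\{\nu\in Y\mid q^{2(\nu,\mu)}=1\text{ for all }\mu\in Y\},\qquad\vartheta(\nu)=q^{(\nu,\nu+2\rho)}.$$
The radical has finite index in $Y$ and contains $rQ_0$. We have $\vartheta(\nu+\nu')=\vartheta(\nu)\vartheta(\nu')q^{2(\nu,\nu')}$. Since $2\rho\in Y$, the function $\vartheta$ restricts to a homomorphism $R\to\{\pm1\}$. It is trivial on $rQ_0$, because $(\alpha,\alpha)$ and $(\alpha,2\rho)$ are even for $\alpha\in Q_0$.

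Fix a subgroup $Z$ of finite index in $R\cap\zz$ on which $\vartheta=1$, and put
$$R_0=rQ_0\oplus Z\subset R .$$
As $mnY\subset Q_0\oplus(Y\cap\zz)$, the group $Y/R_0$ is finite. The function $\vartheta$ descends to it. The group $\W$ preserves $R$, $R_0$ and every coset of $Y$ in $X$.

Weights grade $\catp$ by $G=X/Y$. Let $\X\subset G$ be the image of the non-generic weights. It is symmetric. It is small because it lies in the kernel of the surjection $G\to\C/\Q$ induced by $(\cdot,\alpha_m)$. Let $\mathsf Z=Z\times\Z/2\Z$ and $\sigma(\nu,p)=\Pi^p\C_\nu$.

\begin{proposition}\label{P:premod}
The category $\catp$ is pre-modular relative to $(\mathsf Z,\X)$. For $\Theta(g)$ one can take the modules $V(\mu)$, where $\mu$ runs over representatives of $(g\cap C)/Z$.
\end{proposition}
\begin{proof}
Let $V$ be an alcove module. The map $\ev_V\otimes\Id_V$ has a section and tensoring with $V$ is faithful, so $\ev_V$ is an epimorphism. As $\Pi^pV(\mu+\nu)\cong V(\mu)\otimes\sigma(\nu,p)$, condition (4) of Subsection \ref{SS:relmod} follows from Proposition \ref{P:ss}.

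Epimorphisms split in a semi-simple degree, so the objects of $\I$ are projective. Conversely, if $P$ is projective, then the epimorphism $\ev_{V_0}\otimes\Id_P$ splits and $P\in\I$. This gives (1).

The double braiding of $\sigma(\nu,p)$ with a vector of weight $\mu$ is $q^{2(\nu,\mu)}$, which depends only on $\mu+Y$. This gives (3).

The module $\sigma(\nu,p)$ has twist $\vartheta(\nu)=1$ and quantum dimension $(-1)^pq^{(2\rho,\nu)}=\pm1$. It remains to check freeness. A simple object of $\catp$ is the image of an indecomposable $M\in\cat^H$. Since $\End(M)$ is local, an isomorphism $M\otimes\sigma(\nu,p)\cong M$ in $\catp$ lifts to $\cat^H$. Comparing weights gives $\nu=0$. In an indecomposable module the parity of a weight vector is determined by its weight, so $p=0$.
\end{proof}

\subsection{Sums over the alcove}
The group $\W\ltimes rQ_0$ acts freely on $\{x\in X\mid D_0(x)\neq0\}$, with fundamental domain $\rho+C$. Let $\varphi$ be a function on a coset $\xi$ of $Y$ which is invariant under $\W\ltimes R_0$ and vanishes where $D_0$ does. Then
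\begin{equation}\label{E:unfold}
\sum_{x\in(\xi\cap(\rho+C))/Z}\varphi(x)=\frac1{|\W|}\sum_{x\in\xi/R_0}\varphi(x).
\end{equation}

\begin{lemma}\label{L:fixed}
If $w\rho_0-w'\rho_0\in R$ with $w,w'\in\W$, then $w=w'$.
\end{lemma}
\begin{proof}
We may assume $w'=1$. Pairing with the roots $\varepsilon_i-\delta_j$ shows that there is a residue $k$ modulo $r$ such that $w$ acts on each of $\{1,\dots,m\}$ and $\{1,\dots,n\}$ as translation by $\pm k$ modulo $r$. By \eqref{E:bound}, one of these intervals has fewer than $r$ elements. Such an interval is stable under no non-zero translation of $\Z/r\Z$, so $k=0$. As $m,n\le r$, it follows that $w=1$.
\end{proof}

\begin{lemma}\label{L:orth}
For $\kappa\in C\cap Y$ and a coset $\xi$ of $Y$, let
$$J(\kappa)=\sum_{x\in(\xi\cap(\rho+C))/Z}D_0(x)S(\kappa+\rho_0,x).$$
\begin{enumerate}
\item $J(0)=(-1)^{|\Sigma_0|}|Y/R_0|$.
\item If $R=R_0$, then $J(\kappa)=0$ for $\kappa\notin Z$.
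\item If $R\neq R_0$, there is $\kappa\notin Z$ such that $J(\kappa+z)\ne0$ for all $z\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{E:unfold} and the denominator formula,
\begin{align*}
J(\kappa)&=\sum_{x\in\xi/R_0}D_0(x)q^{2(\kappa+\rho_0,x)}\\
&=(-1)^{|\Sigma_0|}\sum_{w\in\W}\sgn(w)\sum_{x\in\xi/R_0}q^{2(\kappa+\rho_0-w\rho_0,x)}.
\end{align*}
The inner sum is non-zero exactly when $\kappa+\rho_0-w\rho_0\in R$. By Lemma \ref{L:fixed} this happens for at most one $w$. This gives (1).

Suppose $R=R_0$ and $J(\kappa)\neq0$. Then $\kappa+\rho_0$ is conjugate under $\W\ltimes rQ_0$ to $z+\rho_0$ for some $z\in Z$. Both points lie in the fundamental domain, so $\kappa=z$.

For (3), take $\nu\in R\setminus R_0$. Then $(\nu,Q_0)\subset r\Z$, so $D_0(\rho_0+\nu)\neq0$. Hence there are $w\in\W$ and $\kappa\in C\cap Y$ with $\kappa+\rho_0\in w(\rho_0+\nu)+rQ_0$. Then $\kappa+\rho_0-w\rho_0\in R$, so $J(\kappa+z)\neq0$ for all $z\in Z$. If $\kappa$ were in $Z$, Lemma \ref{L:fixed} would give $w=1$, and so $\nu\in R_0$.
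\end{proof}

\subsection{The stabilization coefficients}
\begin{proposition}\label{P:Gauss}
We have
$$\Delta_-=q^{2(\rho,\rho)}\sum_{\nu\in Y/R_0}\vartheta(\nu)^{-1},\qquad
\Delta_+=(-1)^{|\Sigma|}q^{-2(\rho,\rho)}\sum_{\nu\in Y/R_0}\vartheta(\nu).$$
\end{proposition}
\begin{proof}
Write $x^2$ for $(x,x)$. In \eqref{E:Delta} take $V=V(a\omega)$ with $a\notin\Q$. The modules $W$ are then the $V(a\omega+x-\rho)$, where $x$ runs over $((\rho+Y)\cap(\rho+C))/Z$. By \eqref{E:qd}, \eqref{E:strV} and Lemma \ref{L:ribbon},
$$\Delta_-=\frac{q^{2\rho^2}}{D_0(\rho)}\sum_x\frac{D_1(a\omega+\rho)}{D_1(a\omega+x)}\,D_0(x)\sum_{w\in\W}\sgn(w)q^{-(x-w\rho)^2}.$$
By Lemma \ref{L:slide} this is independent of $a$. Let $|q^a|\to\infty$. The quotient of the two values of $D_1$ tends to $q^{-2(x-\rho,\rho_1)}$. So the sum over $x$ tends to $\sum_x\sum_w\varphi_w(x)$, where
$$\varphi_w(x)=\sgn(w)D_0(x)\,q^{-2(x-\rho,\rho_1)-(x-w\rho)^2}.$$

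We have $\varphi_w(wx)=\varphi_1(x)$. Each $\varphi_w$ is $R_0$-periodic on $\rho+Y$. Indeed $x-w\rho\in Y$, and $q^{\kappa^2+2(\kappa,\rho_1)}=1$ both for $\kappa\in rQ_0$ and for $\kappa\in Z$, where it equals $\vartheta(-\kappa)$. So \eqref{E:unfold} turns the double sum into
$$\sum_{\nu\in Y/R_0}\varphi_1(\rho+\nu)=\sum_{w\in\W}\sgn(w)q^{2(w\rho_0,\rho_0)}\sum_{\nu\in Y/R_0}q^{-\nu^2+2(\nu,w\rho)}.$$
The substitution $\nu\mapsto-w\nu$ shows that the inner sum is $\sum_\nu\vartheta(\nu)^{-1}$ for every $w$. The remaining sum over $w$ is $D_0(\rho)$. This proves the first formula.

Replacing each $q^z$ by $q^{-z}$ turns the twists and Hopf links in $\Delta_-$ into those in $\Delta_+$, and multiplies $\qd(W)$ by $(-1)^{|\Sigma|}$. The same computation then gives the second formula.
\end{proof}

\subsection{The modularity condition}
Let $g,h$ be generic, let $V(\lambda),V(\lambda')\in\Theta(g)$, and put $P=V(\lambda)\otimes V(\lambda')^*$. Let $f$ be an endomorphism of $P$ in $\cat^H$. By \eqref{E:top}, its restriction to the highest level is an endomorphism $f_T$ of $T=L(\lambda)\otimes L(\lambda')^*$. Using Lemma \ref{L:even}, write
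$$T=T'\oplus\bigoplus_jL(\kappa_j),\qquad T'\text{ negligible},\quad\kappa_j\in C\cap Y.$$
Let $c_j\in\C$ be the diagonal entry of $f_T$ on $L(\kappa_j)$.

\begin{proposition}\label{P:Liouville}
With $J$ defined by the coset $\xi=h+\rho$, we have
$$\qt_P(\Phi_{h,P}f)=(-1)^{mn}\sum_jc_jJ(\kappa_j).$$
\end{proposition}
\begin{proof}
The degree $h+a\omega$ is generic for all $a$ outside a discrete subset of $\C$. For such $a$ put $F(a)=\qt_P(\Phi_{h+a\omega,P}f)$. By \eqref{E:Hopf} and \eqref{E:qd},
$$F(a)=\sum_{x\in(\xi\cap(\rho+C))/Z}\frac{D_0(x)^2}{D_1(x+a\omega)^2}\str_P\big(fq^{2(x+a\omega,\cdot)}\big).$$

\textbf{Step 1: $F$ has no poles.} The trace pairing on the finite dimensional space $\End_\catp(P)$ is non-degenerate. So the last formula, applied to all $f$, shows that $a\mapsto\Phi_{h+a\omega,P}\in\End_\catp(P)$ is holomorphic wherever it is defined. Given $a_1\in\C$, choose $b\notin\Q$ such that $h+(a_1+b)\omega$ is generic, and let $V=V(b\omega)$. For $a\ne a_1$ near $a_1$, Lemma \ref{L:slide} gives
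$$\Phi_{h+a\omega,P}\otimes\Id_V=(c_{V,P}c_{P,V})^{-1}\big(\Phi_{h+(a+b)\omega,P}\otimes\Id_V\big).$$
The right side is holomorphic at $a_1$, and tensoring with $\Id_V$ is injective by Lemma \ref{L:negl}. So $F$ extends to an entire function.

\textbf{Step 2: $F$ is determined at infinity.} The levels of $P$ are $s+k$, where $s=(\lambda-\lambda',\omega)$ and $-mn\le k\le mn$. Put $u=q^{2a}$. Then $q^{-2as}\str_P(fq^{2(x+a\omega,\cdot)})$ is a Laurent polynomial in $u$ with exponents between $-mn$ and $mn$. Also
$$D_1(x+a\omega)^2=\prod_{\beta\in\Sigma_1}\big(uq^{2(x,\beta)}-2+u^{-1}q^{-2(x,\beta)}\big).$$
So $q^{-2as}F(a)$ is a rational function of $u$ with finite limits at $0$ and $\infty$. By Step 1 it has no other poles, and so it is constant.

Only the highest level \eqref{E:top} contributes to the limit at $\infty$. Its factor $q^{4(x,\rho_1)}$ cancels the leading coefficient of $D_1^2$. Therefore
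$$F(0)=(-1)^{mn}\sum_xD_0(x)^2\tr_T\big(f_Tq^{2(x,\cdot)}\big).$$
By Proposition \ref{P:dim}(4), the diagonal block on $T'$ contributes zero. By Weyl's formula, $L(\kappa_j)$ contributes $c_jS(\kappa_j+\rho_0,x)/D_0(x)$ to the trace. This gives the result.
\end{proof}

\subsection{Main theorems}
\begin{theorem}\label{T:criterion}
Assume \eqref{E:bound}, and give $\catp$ the relative pre-modular structure defined by $(Y,Z)$.
\begin{enumerate}
\item It is non-degenerate if and only if $\vartheta=1$ on $R$.
\item It is relative modular if and only if $R=rQ_0\oplus Z$. In this case $\zeta=(-1)^{|\Sigma|}|Y/R|$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{P:Gauss},
$$(-1)^{|\Sigma|}\Delta_+\Delta_-=\sum_{\nu,\nu'\in Y/R_0}\vartheta(\nu')q^{2(\nu,\nu')}=|Y/R_0|\sum_{\nu'\in R/R_0}\vartheta(\nu').$$
Since $\vartheta$ is a character of $R$, this proves (1).

Suppose $R=R_0$. By Lemma \ref{L:orth}(2), only the $\kappa_j\in Z$ contribute in Proposition \ref{P:Liouville}. A summand $L(\kappa_j)$ of $T$ with $\kappa_j\in Z$ forces $\lambda=\lambda'+\kappa_j$. By the choice of $\Theta(g)$, this means $\lambda=\lambda'$ and $\kappa_j=0$. In that case the summand is unique and $c_j=c(f)$.

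So $\qt_P(\Phi_{h,P}f)$ is $0$ if $\lambda\neq\lambda'$, and is $\zeta\,c(f)$ if $\lambda=\lambda'$. In the second case, with $V=V(\lambda)$, Lemma \ref{L:top} gives
$$\qt_P(\coev_V\ev_Vf)=c(f)\,\qt_P(\coev_V\ev_V)=c(f)\qd(V).$$
Since $f$ is arbitrary, \eqref{E:mod} follows from the non-degeneracy of the trace pairing.

Suppose $R\neq R_0$, and take $\kappa$ as in Lemma \ref{L:orth}(3). For $a\notin\Q$, let $\lambda$ and $\lambda'$ be the representatives of $a\omega+\kappa$ and $a\omega$ modulo $Z$. They are distinct, and $T=L(\kappa+z)$ for some $z\in Z$. Taking $f=\Id_P$ shows that $\Phi_{h,P}\neq0$, so \eqref{E:mod} fails.
\end{proof}

In the $\sll$ case let $Q^*\subset\hh^*$ be the dual lattice of $Q$. The grading by $X/Q^*$ is the $\C/\Z$-grading of Definition \ref{D:cat}.

\begin{corollary}\label{C:AGP}
In the $\sll$ case the following hold for every choice of $Z$.
\begin{enumerate}
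\item If $\ell$ is odd and $Y=Q$, then $\catp$ is non-degenerate.
\item If $\ell$ is odd and $Y=Q^*$, then $\catp$ is non-degenerate if and only if $m-n\not\equiv2\pmod4$.
\item If $\ell$ is even and $Y=Q^*$, then $\catp$ is non-degenerate.
\item If $Y\subset Q^*$, then $\catp$ is not relative modular.
\end{enumerate}
\end{corollary}
\begin{proof}
Note that $q^{2z}=1$ exactly when $z\in\frac\ell2\Z$.

(1) For $\nu\in R$ we have $(\nu,Q)\subset\Z\cap\frac\ell2\Z=\ell\Z$. Since $\nu+2\rho\in Q$, we get $\vartheta(\nu)=1$.

(2) Here $R=Q^*\cap\frac\ell2Q$ consists of the $\ell\nu$ with $\nu\in Q^*$ and $2\nu\in Q$. For these, $\vartheta(\ell\nu)=e^{2\pi i\ell(\nu,\nu)}$, which is $1$ if $\nu\in Q$. Put $d=m-n$. The group $Q^*/Q$ is cyclic of order $|d|$. It is generated by the projection $\bar\varepsilon$ of $\varepsilon_1$, and $(\bar\varepsilon,\bar\varepsilon)=1-1/d$. If $d$ is odd there is nothing more to check. If $d$ is even, the remaining class is that of $\nu=\frac d2\bar\varepsilon$. Then $(\nu,\nu)=d(d-1)/4$, and $\vartheta(\ell\nu)=1$ exactly when $4$ divides $d$.

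(3) Here $R=rQ$. For $\nu\in Q$, both $(\nu,\nu)$ and $(\nu,2\rho)$ are even, so $\vartheta(r\nu)=1$.

(4) We have $r\alpha_m\in R$. As $m+n\geq3$, the component of $\alpha_m$ in $X_0$ is not in $Q_0$. So $r\alpha_m\notin R_0$.
\end{proof}

\begin{remark}
Let $\ell$ be odd. The category $\catd^\aleph$ of \cite{AGP} is the purification of the subcategory of $\cat^H$ generated by the $V(a\omega)$, the vector representation $\mathsf v$ and some one dimensional modules, among them $\Pi\unit$. It contains every alcove module. Indeed, the tensor identity and Proposition \ref{P:Kac} give $V(a\omega)\otimes\mathsf v^{\otimes k}\cong\K(L(a\omega)\otimes\mathsf v^{\otimes k})$. Adding one box at a time shows that each $L(\lambda)$, $\lambda\in C$, is a summand of some $\mathsf v^{\otimes k}$, up to parity and a shift in $\zz$.

So $\catd^\aleph$ has the same Kirby colors and stabilization coefficients as $\catp$. Thus \cite[Conjecture 4]{AGP}, read with the $\C/\Z$-grading, holds exactly when $m-n\not\equiv2\pmod 4$. It first fails for $\sll(3|1)$. With the grading by $X/Q$ it always holds. Part (4) shows that the failure of modularity found in \cite{GPR} occurs for all $m\neq n$.
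\end{remark}

Modularity is recovered by choosing a different lattice.

\begin{theorem}\label{T:modular}
Assume \eqref{E:bound}. There is a pair $(Y,Z)$ for which $\catp$ is relative modular, and so defines an extended TQFT, in each of the following situations:
\begin{enumerate}
\item the $\gl$ case, for all $m,n$ and $\ell$;
\item the $\sll$ case, when $\ell$ is even or $mn$ is odd.
\end{enumerate}
\end{theorem}
\begin{proof}
We find $Y$ such that $R=rQ_0\oplus(R\cap\zz)$ and $\vartheta=1$ on $R\cap\zz$. Theorem \ref{T:criterion} then applies with $Z=R\cap\zz$. The component of $\alpha_m$ in $\zz$ is $2\rho_1/mn$.

\textbf{Case 1: $\ell$ is even or $mn$ is odd.} Let $\varepsilon=\sum\varepsilon_i$ and $\delta=\sum\delta_j$, and take
$$Y=X_0\oplus\Z\frac{\varepsilon}{2m}\oplus\Z\frac{\delta}{2n}\quad(\gl\text{ case}),\qquad Y=X_0\oplus\Z\frac{\omega}{2mn}\quad(\sll\text{ case}).$$
In the $\gl$ case $2\rho_1=n\varepsilon-m\delta$. In the $\sll$ case $2\rho_1=(n-m)\omega$ and $(\omega,\omega)=mn/(n-m)$. So in both cases $Q\subset Y$.

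The sums are orthogonal, so $R$ splits accordingly. Its part in $X_0$ is $X_0\cap\frac\ell2Q_0$. This equals $rQ_0$ if $\ell$ is even. It also does if $\ell$ and $mn$ are odd, since $X_0/\ell Q_0$ then has odd order. The part of $R$ in $\zz$ is $\Z\ell\varepsilon\oplus\Z\ell\delta$ in the $\gl$ case and $\Z\,2\ell\rho_1$ in the $\sll$ case. Its elements are $\ell$ times vectors with integer coordinates, so $\vartheta=1$ on it.

\textbf{Case 2: the $\gl$ case with $\ell$ odd and $mn$ even.} The form on the plane $\zz$ is non-degenerate. So there is $y\in\zz$ with $(y,y)=0$ and $(y,\alpha_m)=1/(2mn)$. Such a $y$ is not proportional to $\rho_1$. Let $X_0'\subset X_0$ be the preimage of the odd order part of $X_0/Q_0$, and take
$$Y=X_0'\oplus\Z\alpha_m\oplus\Z y .$$

Let $\nu=\lambda+k\alpha_m+jy\in R$, with $\lambda\in X_0'$. Pairing with $y$ shows that $\ell mn$ divides $k$. The vector $2\ell\rho_1$ lies in $R\cap\zz$, and its coefficient of $\alpha_m$ is $\ell mn$. After subtracting a multiple of it we may assume $k=0$.

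Pairing with $X_0'$ now shows that $2^t\lambda\in\ell Q_0$ for some $t$, because $X_0/X_0'$ is a $2$-group. Since $X_0'/\ell Q_0$ has odd order, $\lambda\in\ell Q_0$. Hence $jy\in R$, and pairing with $\alpha_m$ shows that $\ell mn$ divides $j$. Thus
$$R=\ell Q_0\oplus\Z\,2\ell\rho_1\oplus\Z\,\ell mn\,y .$$
Finally, $\vartheta(2\ell\rho_1)=1$ and $\vartheta(\ell mn\,y)=q^{-\ell mn/2}=(-1)^{mn}=1$.
\end{proof}

\end{document}
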